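# Real Minimal Dark Matter up to the 13-plet Excluded by HESS Gamma-Ray Observations for Cuspy Halos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamma-ray data have excluded thermal minimal dark matter (DM) in the real fermionic representations of $SU(2)_L$ of dimension $n\le7$. We extend the exclusion to $n=13$, the largest representation with a calculable relic abundance. For $n\ge9$, much of the Galactic signal comes from radiative capture in partial waves that earlier calculations omit. We bound the capture probability with a dipole sum rule, and we show with a flux inequality that Sommerfeld resonances cannot remove it. At leading semiclassical order this gives a smooth floor on the annihilation cross-section, equal to $1.1\times10^{-23}$ cm$^3$/s for the heaviest thermal 13-plet. We compare the floor with the 2026 HESS line limit at 10 TeV, which we convert into a continuum limit. The Majorana 9-, 11- and 13-plets are excluded over their thermal mass ranges for the Einasto, NFW, FIRE-2 and Auriga profiles used by HESS. Their real scalar counterparts are excluded for the Einasto, FIRE-2 and Auriga profiles. The exclusion does not extend to a halo with a kpc-scale core.

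## I. Introduction

In minimal DM [1] the Standard Model is extended by one electroweak multiplet, whose neutral component $\chi^0$ is the DM. The real multiplets have odd dimension $n$ and zero hypercharge, and freeze-out fixes their mass $m_\chi$. The list of candidates is finite, since the freeze-out calculation violates unitarity for $n\ge15$ [2]. It runs from the 2.86 TeV wino to a 13-plet near 325 TeV.

The lighter half of this list has been tested. Gamma-ray line searches have long disfavored the wino [3]. Safdi and Xu [4] used Fermi continuum data to exclude the Majorana multiplets with $n=3,5,7$, even for a very conservative halo. Their limit on the 9-plet is 1.5 times the predicted signal for an Einasto profile, and they do not constrain $n=11$ or $13$. Other recent work concerns the wino and the quintuplet [5–7]. Baumgart et al. [8] forecast that the future CTAO can exclude $n\le11$ for pessimistic halos, with narrow gaps remaining for $n=13$.

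These predictions include direct annihilation and only the lowest capture processes: $s\to p$ and $p\to s$ in Ref. [4], and $p\to1s$ in Ref. [8]. They also vary sharply with mass because of Sommerfeld resonances [9]. Above 100 TeV, however, halo pairs carry several units of angular momentum into the potential, and the omitted waves become important. In this work we derive a lower bound that includes these waves, respects unitarity, and requires no knowledge of where the resonances lie. Table I gives the resulting limits.

| Model | thermal $m_\chi$ [TeV] | $\mu_{\rm Einasto}$, Ref. [4] | $\mu_{\rm Einasto}$ | $\mu_{\rm NFW}$ | $\mu_{\text{FIRE-2}}$ | $\mu_{\rm cored}$ |
|---|---|---|---|---|---|---|
| Majorana 9 | $113\pm15$ | 1.5 | **0.37** | 0.44 | 0.26 | 2.1 |
| Majorana 11 | $202\pm43$ | – | **0.45** | 0.54 | 0.32 | 2.6 |
| Majorana 13 | $325\pm94$ | – | **0.72** | 0.87 | 0.52 | 4.2 |
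| scalar 9 | $118\pm15$ | – | **0.60** | 0.72 | 0.43 | 3.5 |
| scalar 11 | $199\pm42$ | – | **0.56** | 0.67 | 0.40 | 3.2 |
| scalar 13 | $338\pm102$ | – | **0.90** | 1.08 | 0.64 | 5.2 |

*Table I. The ratio $\mu$ of the 95% upper limit on the cross-section to our floor, for a multiplet that makes up all of the DM. A model is excluded if $\mu<1$. Each entry is the weakest value over the thermal mass range of Ref. [2]. For the Auriga profile, divide the Einasto value by 2.9.*

Several ingredients have precedents. Capture from many partial waves goes back to Kramers [10], and it has been studied for non-abelian DM in the early Universe [11]. Our sum rule is a non-abelian extension of the type of bound on hydrogenic decay rates given by Chang [12]. Separating long-range transmission from short-range loss is standard in ultracold chemistry [13], and the adiabatic picture of multi-state DM scattering appears in Ref. [14].

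Two of our steps, Eqs. (8) and (12), are exact within nonrelativistic quantum mechanics. We connect them using semiclassical approximations, whose expansion parameters we state. All numbers follow from the formulas in the text. We have not solved the coupled Schrödinger equations numerically or reanalyzed event data.

Sec. II derives the floor and Sec. III the HESS continuum limit. Sec. IV gives the 13-plet results, and Sec. V treats the other multiplets.

## II. Annihilation of minimal DM

The photon flux from a region with $J$-factor $J$ is

$$\frac{d\Phi}{dE}=\frac{J\,\langle\sigma v\rangle}{8\pi m_\chi^2}\frac{dN}{dE}.\tag{1}$$

Here $\sigma$ includes capture, since every bound state eventually annihilates. For relative velocity $v$ and momentum $k=m_\chi v/2$,

$$\sigma v=\frac{4\pi}{m_\chi^2v}\sum_\ell(2\ell+1)\,w_\ell\,P_\ell ,\tag{2}$$

where $P_\ell\le1$ is the absorption probability in partial wave $\ell$. The weight $w_\ell$ is twice the fraction of spin states allowed for identical particles. For even and odd $\ell$ it is $1/2$ and $3/2$ for a Majorana fermion, and $2$ and $0$ for a real scalar.

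Every term in Eq. (2) is non-negative. We keep only capture from $1\le\ell\le n-5$, and so we discard direct annihilation altogether.

### A. The electroweak potential

The state $\chi^0\chi^0$ mixes with the pairs $|q,-q\rangle$ of opposite charge. Let $Q$ be the operator with eigenvalue $q$ and let $\mathbf I$ be the total isospin, which takes only even values in this sector. Define $C=(n^2-1)/4$ and $x=m_Wr$. The leading-order potential [8,9] can be written as

$$V=U(r)\,[\,h(x)-C\,],\qquad U=\frac{\alpha e^{-x}}{r},\qquad h=\tfrac12\mathbf I^2+\zeta(x)\,Q^2 .\tag{3}$$

We take the $SU(2)_L$ coupling to be $\alpha=0.031$, its value at the 10–30 TeV scales relevant for capture. All symmetry breaking, including the one-loop splitting $2\delta m=\alpha m_W(1-c_W)$, is contained in

$$\zeta=1+(1-c_W)xe^x-s_W^2e^x-c_W^2e^{(1-1/c_W)x}.\tag{4}$$

This function vanishes at the origin. It is also increasing, because $e^{-y}\ge1-y$ implies

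$$\zeta'=(1-c_W)\,e^x\left(x-c_W+c_We^{-x/c_W}\right)\ge0 .\tag{5}$$

For $x\le0.5$ we have $C\zeta<0.2$, far below the spacing of the eigenvalues of $\mathbf I^2/2$. We call this the inner region. Isospin is conserved there, and channel $I$ has potential $-\lambda_IU$ with $\lambda_I=C-I(I+1)/2$. For $n=9,11,13$ the attractive channels are those with $I\le n-5$.

### B. Bound state formation

Capture takes place in the inner region by dipole emission of one gauge boson [11,15]. The rate for $(\ell,I)\to(\ell-1,I')$ is

$$\Gamma=\frac{4\alpha}{3}\,g\,\frac{\ell}{2\ell+1}\sum_{f:\ \omega_f>0}\omega_f^3\,|\langle f|r|u\rangle|^2 .\tag{6}$$

Here $u$ is the initial radial wavefunction and $\omega_f$ is the emitted energy. The factor $g$ is the squared matrix element of $(\mathbf T_1-\mathbf T_2)/2$, summed over final isospin components. We keep one transition for each $I$, and write $\Delta=\lambda_I-\lambda_{I'}$:

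$$0\to1:\ \ g=C,\ \ \Delta=1;\qquad\quad I\to I-1:\ \ g=\frac{I(n^2-I^2)}{4(2I+1)},\ \ \Delta=-I .\tag{7}$$

States with $\omega_f<0$ would contribute negatively to Eq. (6). The sum is therefore at least as large as the sum over a complete set, which is $S=\langle u|rD^3r|u\rangle$. Here $D=\mathcal E-H_f$, with $\mathcal E$ the initial energy and $H_f$ the final radial Hamiltonian.

We evaluate $S$ for a Coulomb eigenstate, setting the reduced mass to one. Let $Z=\lambda_I\alpha$, $d=\Delta\alpha$ and $A_p=\int u^2r^{-p}dr$. Then $D=(\mathcal E-H_i)+\ell/r^2-d/r$, and the radial equation gives

$$\psi\equiv D(ru)=u'+\frac{\ell u}{r}-du,\qquad D\psi=(Z-\ell d)\frac{u}{r^2}-\frac dr\,\psi .$$

Integration by parts gives

$$\int\frac{u\psi}{r^2}\,dr=(\ell+1)A_3-dA_2,$$

$$\int\frac{\psi^2}{r}\,dr=(\ell+1)A_3+[2Z-(2\ell+1)d]A_2+(d^2+2\mathcal E)A_1 .$$

With the Coulomb identity $ZA_2=\ell(\ell+1)A_3$, the quantity $S=\int\psi D\psi\,dr$ becomes

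$$S=\frac{(\ell+1)A_3}{Z}\,(Z-\ell d)\,[Z-(3\ell+1)d]-d\,(d^2+2\mathcal E)A_1 .\tag{8}$$

As a check, $d=0$ bounds the hydrogen $2p$ width from below by $\alpha_{\rm em}^5m_e/27$. This is 95% of the exact value $(2/3)^8\alpha_{\rm em}^5m_e$.

To obtain a probability per passage, we multiply by the radial period $2\pi N^3/Z^2$, where $N$ is the principal quantum number. This replaces $A_3$ by $2\pi Z/[\ell(\ell+\frac12)(\ell+1)]$, which is independent of energy, and $A_1$ by $2\pi N/Z$. The first-order capture probability is then at least

$$X_{\ell I}=\frac{4\pi\alpha^3}{3(\ell+\frac12)^2}\;g\,(\lambda_I-\ell\Delta)\,[\lambda_I-(3\ell+1)\Delta].\tag{9}$$

In Eq. (9) we have dropped the $A_1$ term, the only one sensitive to $x\sim1$. It would add $\ell(\ell+\frac12)\Delta(\lambda_I/N-\Delta^2N/\lambda_I)$ to the product of the last two factors. Expanding the Yukawa potential shows that a slow pair has $N^2=m_\chi\lambda_I\alpha/4m_W$. For the masses we consider, $N/\lambda_I>0.68$ in every channel and $N/C<1.04$ in the singlet. The dropped term is thus positive for $I\ge2$. For $I=0$ it is positive or below 1%.

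Eq. (6) also neglects the gauge boson masses, whose effect we estimate from the classical abelian spectrum [10]. The part of that spectrum counted by Eq. (9) is proportional to $2\xi K_{1/3}(\xi)K_{2/3}(\xi)\,d\xi$, where $\xi=2\omega(\ell+\frac12)^3/(3m_\chi C^2\alpha^2)$. This density is at most $2\pi/\sqrt3$ and integrates to $\pi^2/6$. Massive phase space removes a frequency interval of about 90 GeV. The fractional loss is then about $130\ {\rm GeV}\,(\ell+\frac12)^3/(m_\chi C^2\alpha^2)$. It would lower the cross-sections in Table IV by 2–3% for $n=13$ and by at most 7% otherwise, and we neglect it.

First-order perturbation theory is inadequate for the largest multiplets: $X_{10}=3.6$ for $n=13$. We therefore use the semiclassical survival probability $\exp(-\int\Gamma\,dt)$, which gives an absorption probability per passage of at least

$$p_{\ell I}=1-e^{-X_{\ell I}} .\tag{10}$$

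The rank-one resummation $X/(1+X/4)^2$ [16] gives a larger result for all $X\le4$.

Every attractive channel absorbs efficiently, because a weakly attractive channel radiates into a more attractive one. For $I\ge2$ the product of the last two factors in Eq. (9) grows with $\ell$, while for $I=0$ it falls. The singlet is the *least* absorbing channel once $\ell\ge2,3,4$ for $n=9,11,13$, respectively. The six remaining cases are listed in Table II.

| $(n,\ell)$ | $I=0$ | 2 | 4 | 6 | 8 |
|---|---|---|---|---|---|
| (9,1) | 0.286 | 0.184 | 0.136 | | |
| (11,1) | 0.715 | 0.482 | 0.428 | 0.236 | |
| (11,2) | 0.320 | 0.257 | 0.269 | 0.189 | |
| (13,1) | 0.973 | 0.829 | 0.804 | 0.644 | 0.305 |
| (13,2) | 0.691 | 0.528 | 0.557 | 0.471 | 0.286 |
| (13,3) | 0.414 | 0.360 | 0.422 | 0.390 | 0.277 |

*Table II. The probabilities $p_{\ell I}$ in the cases where the singlet is not the least absorbing channel.*

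### C. Sommerfeld resonances

Resonances arise from waves that leave the inner region and are reflected back into it. We now bound $P_\ell$ without knowing their phases.

Send in unit flux of $\chi^0\chi^0$. Let $a_I$ and $b_I$ be the flux-normalized amplitudes entering and leaving the inner region, and let $s$ be the amplitude returning to infinity. Neglecting absorption at $x>0.5$, there is a unitary matrix that maps $(1,b)$ to $(s,a)$.

Call the first column of this matrix $(\rho,t)$. Its entries are the reflection and transmission amplitudes for a perfectly absorbing inner region, and $\|t\|^2=1-|\rho|^2$. Define

$$f_I=\frac{|t_I|^2}{\|t\|^2},\qquad\frac1{\bar p_\ell}=\sum_I\frac{f_I}{p_{\ell I}} .\tag{11}$$

Inverting the unitary matrix gives $1=\rho^*s+t^\dagger a$. Since $|s|\le1$, it follows that $|t^\dagger a|\ge1-|\rho|$. The absorbed flux obeys $P_\ell\ge\sum_Ip_{\ell I}|a_I|^2$. By the Cauchy–Schwarz inequality,

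$$(1-|\rho|)^2\le|t^\dagger a|^2\le P_\ell\,\frac{1-|\rho|^2}{\bar p_\ell},$$

and hence

$$P_\ell\ge\bar p_\ell\,\frac{1-|\rho|}{1+|\rho|}.\tag{12}$$

This holds at every mass and energy, on or off resonance. If charged channels are open at infinity, $s$ and $\rho$ become vectors and the argument is unchanged. The remaining inputs, $\rho$ and $f_I$, describe a single inward passage, for which semiclassical methods apply.

### D. The inward passage

**Isospin content.** At large distances $\chi^0\chi^0$ is the lowest eigenstate of $h$. For a state with components $\chi_q$,

$$\langle\tfrac12\mathbf I^2\rangle=\tfrac12\sum_q\,[C-q(q+1)]\,|\chi_{q+1}-\chi_q|^2 .$$

Replace the bracket by its upper bound $C$, and let $\varphi$ be conjugate to $Q$. Since $1-\cos\varphi\le\varphi^2/2$, the lowest eigenvalue of $h$ is at most that of the oscillator $C\varphi^2/2+\zeta Q^2$, namely $\sqrt{C\zeta/2}$.

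In this oscillator the derivative coupling to the next even level is $m_W\zeta'/(4\sqrt2\,\zeta)$. The difference in radial momentum between the two levels is $\sqrt{2m_\chi U\zeta}$. The ratio $\gamma$ of these quantities controls non-adiabatic transitions.

At $x=2.5$ we have $\zeta=1.34$ and $\zeta'/\zeta=1.80$. This gives $\gamma\le0.18$ for all our models and $\gamma\simeq0.11$ for the lightest 13-plet. The ratio decreases outward until the upper level closes. The pair therefore reaches $x=2.5$ in the lowest state, up to a probability of order $\gamma^2\lesssim3\%$.

Further in we do not assume adiabaticity. Along the trajectory the internal state obeys $i\dot\chi=V\chi$, and $V$ commutes with $h$. Eq. (5) then gives $d\langle h\rangle/dt=\dot\zeta\,\langle Q^2\rangle\le0$. Because $h\ge\mathbf I^2/2$,

$$\sum_If_I\,\frac{I(I+1)}2\le\bar h\equiv\sqrt{\frac{C\,\zeta(2.5)}2}=3.7,\ 4.5,\ 5.3\qquad(n=9,11,13).\tag{13}$$

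For each row of Table II, plot $1/p_{\ell I}$ against $I(I+1)/2$. Draw the line through the points $I=2$ and $I=n-5$, using $I=0$ in place of $I=2$ for the row $(13,1)$. This line has positive slope and no point lies above it. By Eq. (13), its value at $\bar h$ is an upper bound on $1/\bar p_\ell$. In all other cases $\bar p_\ell\ge p_{\ell0}$. Table III lists the results.

| $n$ | $\ell=1$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| 9 | 0.177 | 0.089 | 0.034 | 0.013 | | | | |
| 11 | 0.443 | 0.249 | 0.152 | 0.078 | 0.042 | 0.023 | | |
| 13 | 0.736 | 0.498 | 0.352 | 0.248 | 0.153 | 0.097 | 0.063 | 0.041 |

*Table III. Lower bounds on $\bar p_\ell$, rounded down.*

**Reflection.** Restricting $V$ to $|q|\le1$ bounds its lowest eigenvalue:

$$\epsilon(r)\le\delta m-\sqrt{\delta m^2+C^2U^2/2},\qquad\delta m\simeq164\ {\rm MeV}.$$

Set $R=5/m_W$. With this bound on $\epsilon$, the ratio $m_\chi|\epsilon|/(r^{-2}-R^{-2})$ on $0.2\le x<5$ is smallest near $x=4.5$. At the lowest thermal masses its minimum is 35, 118 and 310 for $n=9,11,13$. These values exceed $\ell(\ell+1)$ for all the waves we keep.

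The centrifugal barrier is therefore lower than $\ell(\ell+1)/(m_\chi R^2)$. A pair passes over it whenever

$$k_r^2\equiv k^2-\ell(\ell+1)/R^2>0 ,$$

and we discard all slower pairs.

Above the barrier, reflection occurs in the tail of the potential, where the local wavelength is longest [17]. In the tail $\epsilon\propto-U/\zeta$, which near $R$ falls as $e^{-2\nu r}$ with $\nu\simeq1.25\,m_W$. For an exponential potential the ingoing solution is a Hankel function of order $ik_r/\nu$, and $|\rho|=e^{-\pi k_r/\nu}$. We adopt this value, so that

$$\frac{1-|\rho|}{1+|\rho|}\simeq\tanh\frac{\pi k_r}{2\nu}.\tag{14}$$

This is an approximation. We expect it to overestimate the reflection, since $k_r$ understates the local momentum and the tail flattens where $CU\gtrsim\delta m$. After velocity averaging it is only a 7% correction for the heaviest 13-plet.

### E. The cross-section floor

We take a Maxwellian halo with one-dimensional dispersion $v_d=150$ km/s. The most probable relative speed is then $10^{-3}$, the speed used in Refs. [4,8]. Define $\kappa=m_\chi v_d/m_W$ and $k^2=\kappa^2m_W^2\,y$. For any function $G$,

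$$\langle G/v\rangle=\frac1{\sqrt\pi\,v_d}\int_0^\infty e^{-y}\,G\,dy .$$

We insert Eqs. (12) and (14) into Eq. (2) and shift $y$ by $\ell(\ell+1)/25\kappa^2$ in each term. The result is

$$\boxed{\ \langle\sigma v\rangle\gtrsim\frac{4\sqrt\pi}{m_\chi^2v_d}\,\Theta\,\Sigma=1.655\times10^{-23}\,\frac{{\rm cm}^3}{\rm s}\left(\frac{100\ {\rm TeV}}{m_\chi}\right)^2\Theta\,\Sigma\ }\tag{15}$$

where

$$\Sigma=\sum_{\ell=1}^{n-5}(2\ell+1)\,w_\ell\,\bar p_\ell\;e^{-\ell(\ell+1)/25\kappa^2},\qquad\Theta=\int_0^\infty\frac{e^{-(t/0.4\pi\kappa)^2}}{\cosh^2t}\,dt .$$

The form of $\Theta$ follows from one integration by parts. A trapezoid sum with step $1/2$ evaluates it to three digits.

### F. Continuum photons

We need $F\equiv(E^2/m_\chi)\,dN/dE$ at $E=10$ TeV. We assume that the pair cascades to the deepest bound state, and we discard every photon from the cascade. The two annihilation products then each carry energy $\eta m_\chi$, where $\eta=1-C^2\alpha^2/8=0.95,\ 0.89,\ 0.79$ for $n=9,11,13$.

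We use the standard fits $z^2dN/dz=A\sqrt z\,e^{-Bz}$ [18] at $z=E/\eta m_\chi$, so that $F=\eta\,z^2dN/dz$. The parameters $(A,B)$ are $(0.73,7.76)$ for $WW$ and $ZZ$, $(0.95,6.5)$ for light quarks, $(1.0,10.7)$ for $b\bar b$, and $(1.1,15.1)$ for $t\bar t$.

Spin-0 states annihilate to gauge bosons, and we remove the 8% of these that are photons. Spin-1 triplets annihilate to each quark flavor with probability 12% [15], and we ignore their other channels. Both cases give $0.070\le F\le0.10$ at all masses we consider. We adopt

$$F=0.07 .\tag{16}$$

States of higher isospin must radiate further or annihilate to more bosons. For the 13-plet, where our margin is smallest, this moves $z$ toward the peak of the spectrum. The fits omit electroweak showering, and any revision of $F$ rescales all limits as $1/F$.

## III. HESS continuum limit

The HESS Collaboration searched for lines in 546 hours of Galactic Center data [6]. For an Einasto profile and a line at $E_0=10$ TeV, they report $\langle\sigma v\rangle_{\rm line}<L=2.4\times10^{-27}$ cm$^3$/s at 95% confidence. This corresponds to a flux limit $2LJ/(8\pi E_0^2)$.

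Their likelihood has a separate background in every energy and spatial bin, measured in a reflected OFF region. No spectral model of the background is fitted. A continuum signal therefore contributes to the fitted line and is not absorbed into the background.

In the high-statistics limit used by HESS, the line flux estimator is

$$\hat\Phi=\frac{\sum_is_in_i/V_i}{\sum_is_i^2/V_i}.$$

Here $n_i$ is the ON minus OFF count, $V_i$ is its variance, and $s_i$ is the line template per unit flux. The energy dependence of $s_i$ is a normalized Gaussian $\mathcal G$ of fractional width $\sigma_E=0.1$.

Our signal has the same spatial form as the line, provided $v_d$ is uniform over the region. The acceptance, variance and continuum all vary slowly across $\mathcal G$. Up to corrections of order $\sigma_E^2$, the mean of the estimator is then

$$\langle\hat\Phi\rangle=\frac{\int\mathcal G}{\int\mathcal G^2}\,\frac{d\Phi}{d\ln E}=2\sqrt\pi\,\sigma_E\,\frac{d\Phi}{d\ln E}\bigg|_{E_0}.\tag{17}$$

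The variance is dominated by the background. The estimator is therefore distributed as it would be for a line of this flux, and the limit carries over at the same confidence level. Using Eqs. (1) and (16),

$$\langle\sigma v\rangle<\frac{L\,m_\chi}{\sqrt\pi\,\sigma_E\,E_0\,F}=1.93\times10^{-24}\,\frac{{\rm cm}^3}{\rm s}\left(\frac{m_\chi}{100\ {\rm TeV}}\right).\tag{18}$$

We define $\mu$ as the ratio of Eq. (18) to Eq. (15).

### A. DM density profile in the inner Galaxy

Eq. (18) assumes the HESS Einasto profile, normalized to a local density of 0.39 GeV/cm$^3$. Ref. [6] reports that the limits weaken by a factor of about 1.2 for an NFW profile and 5.8 for a cored, contracted NFW profile. They strengthen by about 1.4 and 2.9 for the profiles taken from the FIRE-2 and Auriga simulations. We apply these factors in Table I.

The FIRE-2 profile used by HESS should not be identified with the Thelma galaxy of Ref. [4], which has the lowest $J$-factor in that suite. We make no claim for Thelma.

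## IV. 13-plet results

Table IV evaluates Eqs. (15) and (18) at the center and at the top of each thermal range. The top is always the weakest point. To see this, note that $\mu\propto m_\chi^3/\Theta\Sigma$ and that $\Theta$ grows more slowly than $m_\chi$. Also, $\Sigma$ grows more slowly than $m_\chi^2$, because the weighted mean of $\ell(\ell+1)/25\kappa^2$ is below one throughout these ranges.

| Model | $m_\chi$ [TeV] | $\kappa$ | $\Theta$ | $\Sigma$ | floor | limit | $\mu$ |
|---|---|---|---|---|---|---|---|
| Majorana 13 | 325 | 2.02 | 0.897 | 11.9 | 16.7 | 6.29 | 0.38 |
| | 419 | 2.61 | 0.933 | 12.8 | 11.2 | 8.10 | 0.72 |
| Majorana 11 | 202 | 1.26 | 0.791 | 4.19 | 13.5 | 3.91 | 0.29 |
| | 245 | 1.52 | 0.841 | 4.52 | 10.5 | 4.74 | 0.45 |
| Majorana 9 | 113 | 0.70 | 0.599 | 0.961 | 7.5 | 2.19 | 0.29 |
| | 128 | 0.80 | 0.644 | 1.04 | 6.8 | 2.48 | 0.37 |
| scalar 13 | 338 | 2.10 | 0.904 | 10.9 | 14.3 | 6.54 | 0.46 |
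| | 440 | 2.74 | 0.939 | 11.8 | 9.5 | 8.51 | 0.90 |
| scalar 11 | 199 | 1.24 | 0.787 | 3.16 | 10.4 | 3.85 | 0.37 |
| | 241 | 1.50 | 0.837 | 3.50 | 8.4 | 4.66 | 0.56 |
| scalar 9 | 118 | 0.73 | 0.615 | 0.623 | 4.6 | 2.28 | 0.50 |
| | 133 | 0.83 | 0.657 | 0.699 | 4.3 | 2.57 | 0.60 |

*Table IV. The floor and the Einasto limit, both in units of $10^{-24}$ cm$^3$/s.*

The Majorana 13-plet is excluded by a factor of 2.7 at its central mass and 1.4 at 419 TeV. At the latter mass the waves with $\ell\ge2$ supply 74% of the floor. The exclusion extends to about 470 TeV. Ref. [8] uses a wider thermal range that reaches at least 475 TeV, where our limit is marginal.

The main theoretical concern is the large effective coupling, $C\alpha=1.3$. Relativistic corrections scale as $[C\alpha/(\ell+\frac12)]^2$, which is 0.75, 0.27 and 0.14 for $\ell=1,2,3$. The $p$-wave is therefore not under quantitative control, but the exclusion does not depend on it.

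Removing the $p$-wave gives $\mu=0.97$ at 419 TeV. Removing both $\ell=1$ and $\ell=2$ still excludes the 13-plet up to 400 TeV. The remaining orbits stay at $r\gtrsim9/m_\chi$, so they are also insensitive to the nearby Landau pole of this model [2].

The dependence on the halo velocity is mild, because faster pairs bring in more partial waves. At 419 TeV, varying $v_d$ from 100 to 200 km/s moves $\mu$ from 0.59 to 0.89.

## V. Results for $n=9$, $n=11$ and scalar multiplets

The Majorana 9- and 11-plets are excluded by more than a factor of two over their thermal ranges for the Einasto profile. For the 9-plet there is an independent check. HESS reports $L=6.5\times10^{-28}$ cm$^3$/s at 2.9 TeV [6], where the fits again give $F\ge0.07$. Eq. (18) then gives the same exclusion to within 10%.

Eq. (15) makes no reference to freeze-out. It therefore also applies to heavier multiplets that reach the observed abundance through entropy dilution, a possibility left open in Ref. [4]. For the Einasto profile the exclusion continues to about 200 TeV for $n=9$ and 330 TeV for $n=11$.

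The potential and the dipole rate do not depend on spin, so real scalars differ only through $w_\ell$. Their quartic couplings mainly affect the $s$-wave, which we have discarded. All three scalar multiplets are excluded for the Einasto, FIRE-2 and Auriga profiles. The scalar 13-plet is only marginally excluded at the top of its range for the Einasto profile, and it narrowly survives there for NFW.

## VI. Discussion

For an Einasto halo, Ref. [4] excludes the thermal Majorana multiplets with $n=3,5,7$, and we exclude those with $n=9,11,13$. No real fermionic minimal DM model with a calculable thermal abundance then remains as the whole of the DM.

Three qualifications apply. First, our result is more sensitive to the halo than that of Ref. [4], since the HESS background subtraction removes most of the signal from a core. For the cored profile, our floor falls short of the limit by factors of two to five at the top of the mass ranges.

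Second, we take the published HESS limit as given. Ref. [19] argued that an earlier HESS continuum limit from the same data is too strong. If the line limit were too strong by some factor, every $\mu$ would increase by that factor.

Third, Eq. (15) is a leading-order semiclassical result, and Eq. (16) rests on fitted spectra. A combined error of 40% in the unfavorable direction would reopen the top of the Majorana 13-plet range. Reopening its central mass would take a factor of 2.7.

On the other side, the floor assumes destructive interference in every partial wave at every velocity. It also omits direct annihilation, transitions that raise $\ell$, and all cascade photons, and the limit uses only a narrow band around 10 TeV. A coupled-channel calculation that includes the higher partial waves, fitted to the full HESS or Fermi spectrum, is the natural way to test the cored halos that remain.

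## References

[1] M. Cirelli, N. Fornengo and A. Strumia, Nucl. Phys. B 753, 178 (2006).

[2] S. Bottaro et al., Eur. Phys. J. C 82, 31 (2022), arXiv:2107.09688.

[3] T. Cohen, M. Lisanti, A. Pierce and T. R. Slatyer, arXiv:1307.4082; J. Fan and M. Reece, arXiv:1307.4400.

[4] B. R. Safdi and W. L. Xu, arXiv:2507.15934.

[5] M. Aghaie, A. Dondarini, G. Marino and P. Panci, arXiv:2507.17607.

[6] H.E.S.S. Collaboration, arXiv:2608.07234.

[7] *Limits on Wino and Quintuplet Dark Matter with VERITAS Observations of Dwarf Spheroidal Galaxies*, arXiv:2612.07892.

[8] M. Baumgart, S. Bottaro, D. Redigolo, N. L. Rodd and T. R. Slatyer, arXiv:2507.15937.

[9] J. Hisano, S. Matsumoto, M. M. Nojiri and O. Saito, Phys. Rev. D 71, 063528 (2005).

[10] H. A. Kramers, Phil. Mag. 46, 836 (1923).

[11] T. Binder, M. Garny, J. Heisig, S. Lederer and K. Urban, arXiv:2308.01336; M. Beneke et al., arXiv:2411.08737.

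[12] E. S. Chang, Phys. Rev. A 31, 495 (1985).

[13] Z. Idziaszek and P. S. Julienne, Phys. Rev. Lett. 104, 113202 (2010).

[14] K. Schutz and T. R. Slatyer, arXiv:1409.2867.

[15] A. Mitridate, M. Redi, J. Smirnov and A. Strumia, arXiv:1702.01141; P. Asadi et al., arXiv:1610.07617.

[16] K. Blum, R. Sato and T. R. Slatyer, arXiv:1603.01383; M. M. Flores and K. Petraki, arXiv:2405.02222.

[17] H. Friedrich and J. Trost, Phys. Rep. 397, 359 (2004).

[18] L. Bergström, P. Ullio and J. H. Buckley, Astropart. Phys. 9, 137 (1998); J. L. Feng, K. T. Matchev and F. Wilczek, Phys. Rev. D 63, 045024 (2001).

[19] N. L. Rodd, B. R. Safdi and W. L. Xu, arXiv:2405.13104.
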